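# Strong Oblique Shocks as Long-Time Limits of Supersonic Euler Flow onto a Wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform supersonic stream can pass a wedge steadily through either a weak or a strong attached shock. Prandtl conjectured that the weak shock is the physical one. A natural test is to start from the uniform stream and let time tend to infinity, and for potential flow Elling–Liu and Bae–Chen–Feldman constructed solutions that converge to the weak shock. We prove that, for entropy solutions of the Euler equations, this test does not distinguish the two shocks. For every supersonic Mach number and every wedge angle up to and including detachment, each shock is the long-time limit of infinitely many bounded entropy solutions with the same uniform data. These solutions have no vacuum, leave the upstream flow undisturbed, and are classical near the vertex and in the far field. The result holds for the full Euler system with $1<\gamma<2$ and for the isentropic system with any $\gamma>1$. We also show that the steady weak shock, taken as exact initial data, can evolve into the strong one. For the full system, every intermediate shock angle is attained as well, and both of von Neumann's regular reflections extend to global entropy solutions whenever they exist locally.

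## 1. Introduction

This paper concerns the unsteady flow produced when a symmetric wedge is placed in a uniform supersonic stream. If the half-angle $\theta_{\rm w}$ is below the detachment angle $\theta_{\rm d}$, the shock polar gives two steady flows with a straight attached shock. They are called weak and strong, and both satisfy the entropy condition. Prandtl [17] conjectured that the weak one is physical. Whether the equations themselves exclude the strong one is an old question; see Courant–Friedrichs [8]. The same alternative arises in von Neumann's theory of regular shock reflection [16].

Steady stability does not give a simple answer, since both shocks persist under suitable steady perturbations [3, 6]. Elling–Liu [12] therefore studied the initial-boundary value problem with uniform data. For potential flow and a range of parameters, they constructed a self-similar solution that converges to the weak shock. Bae–Chen–Feldman [2] did so for all $\theta_{\rm w}<\theta_{\rm d}$. Elling [11] proved that no piecewise smooth self-similar potential flow of this type has the strong shock at the vertex; see also [2, Appendix B].

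These dynamical results concern potential flow. For the Euler equations, a curved shock creates vorticity, and self-similar solutions must have low regularity [5]. We have found no global Euler solution of the wedge problem in the literature with either limit. Entropy solutions are known to be non-unique for planar Riemann data in the whole plane [1, 7, 14]. As noted in [2], those results do not apply directly to the wedge. They also do not identify which steady flows can occur as limits.

Our main result, Theorem 2.4, is that **both steady shocks are long-time limits of entropy solutions with uniform initial data**. It holds for all Mach numbers and wedge angles at which the shocks exist, with no smallness assumption. For the full system, energy is conserved locally and all renormalized entropy inequalities hold. The range $1<\gamma<2$ includes every physical ideal gas. Thus Prandtl's conjecture is false when it is read as a statement about all entropy solutions of the Euler equations. Theorems 2.5–2.7 give the transition from the weak to the strong shock, a continuum of further limits, and the corresponding result for shock reflection.

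The scope of these results should be stated plainly. In a bounded region of the self-similar plane, the velocity is produced by convex integration, and it is irregular and may be large. We do not claim that our solutions are vanishing viscosity limits. We also do not decide whether piecewise smooth Euler solutions select the weak shock. What follows from our results is that any such selection requires a hypothesis beyond the conservation laws, the entropy inequalities, and the correct behavior upstream and at infinity.

In §2, we formulate the problems and state the theorems.

In §3, we reduce the construction to that of a piecewise constant *relaxed solution* on a polygonal partition. Such solutions generalize the fan subsolutions of Chiodaroli–De Lellis–Kreml [7], which were adapted to the full system in [1, 14]. Our only convex integration input is a lemma from [7], based on De Lellis–Székelyhidi [9]. Gebhard–Kolumbán [13] discovered that the relaxation places no constraint on the energy flux; see Markfelder [15] for the compressible setting. We recover the case we need by a Galilean transformation. Combined with the edge-flux construction of Raviart–Thomas [18], it reduces all local energy balances to a single number, the *surplus*.

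In §4, we construct the relaxed solutions. A strong shock needs a high pressure behind it. We supply that pressure by the Reynolds stress of the oscillations, which costs a fixed amount of energy. The energy is taken from the plane shock reflected by the distant part of the wedge: on a long segment of that shock, we reduce the dissipation. The mean flow joining the two regions is an explicit superposition of beams on triangles.

In §5, we apply the same method to shock reflection, with the incident shock as the energy source.

## 2. Mathematical Problems and Main Theorems

### 2.1. Mathematical problems

Let $U=(\rho,\mathbf u,p)$ denote the density, velocity, and pressure, and set
$$E=\tfrac12\rho|\mathbf u|^2+\frac{p}{\gamma-1},\qquad \kappa=\frac p{\rho^\gamma}.$$
The specific entropy is an increasing function of $\kappa$. We treat two models:

* **(F)** the full Euler system, with $1<\gamma<2$;
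* **(I)** the isentropic Euler system, with $\gamma>1$ and $\kappa$ a fixed constant.

Let $\mathcal D\subset\mathbb R^2$ be an open sector with vertex at the origin. Write
$$\langle A,\mathbf F;\zeta\rangle:=\int_0^\infty\!\!\int_{\mathcal D}(A\,\partial_t\zeta+\mathbf F\cdot\nabla\zeta)\,d\mathbf x\,dt+\int_{\mathcal D}A|_{t=0}\,\zeta(0,\cdot)\,d\mathbf x,$$
where $A|_{t=0}$ is computed from the initial data. Test functions belong to $C_c^\infty([0,\infty)\times\mathbb R^2)$. They need not vanish on $\partial\mathcal D$, so that the slip condition is included below.

**Definition 2.1.** A bounded function $U$, with $\rho$ and $p$ bounded away from zero, is an *entropy solution* if:

1. $\langle\rho,\rho\mathbf u;\zeta\rangle=0$ for all $\zeta$.
2. $\sum_i\langle\rho u_i,\rho u_i\mathbf u+p\mathbf e_i;\zeta_i\rangle=0$ for all $(\zeta_1,\zeta_2)$ tangent to $\partial\mathcal D$.
3. In case (F), $\langle E,(E+p)\mathbf u;\zeta\rangle=0$ for all $\zeta$, and $\langle\rho g(\kappa),\rho g(\kappa)\mathbf u;\zeta\rangle\le0$ for all $\zeta\ge0$ and all nondecreasing $g$.
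4. In case (I), $\langle E,(E+p)\mathbf u;\zeta\rangle\ge0$ for all $\zeta\ge0$.

We use the following classical facts about admissible plane shocks [8]. For a fixed upstream state, the downstream density and pressure increase strictly together from their upstream values, and the pressure is unbounded. In case (F), $\kappa$ increases strictly across a shock. In case (I), energy is strictly dissipated.

For $\theta_{\rm w}\in(0,\frac\pi2)$, let $W=\{|x_2|\le x_1\tan\theta_{\rm w}\}$.

**Problem 2.2** (Flow onto a wedge). Given a supersonic state $U_\infty=(\rho_\infty,(u_\infty,0),p_\infty)$ with $u_\infty>0$, find an entropy solution in $\mathbb R^2\setminus W$ with initial data $U_\infty$.

There is a detachment angle $\theta_{\rm d}$, depending on the model and on $U_\infty$. For $\theta_{\rm w}\le\theta_{\rm d}$, there are steady solutions $\bar U_{\rm wk}$ and $\bar U_{\rm st}$ with a straight attached shock on each side of $W$. They equal $U_\infty$ upstream, and their downstream flow is parallel to the wedge. The strong shock is the steeper one, and the two coincide only for $\theta_{\rm w}=\theta_{\rm d}$.

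The *normal shock* is the plane shock parallel to a face of $W$ that brings the normal velocity of $U_\infty$ to zero. We denote its speed by $\sigma_N$.

**Problem 2.3** (Shock reflection). Let a gas at rest in $\{x_1>0\}$ and a state with velocity $(u_1,0)$ in $\{x_1<0\}$ be joined by an admissible shock of speed $s>u_1>0$. Find an entropy solution in $\{x_2>0\}\setminus W$ with these data.

A *local regular reflection* consists of the incident shock and an admissible straight reflected shock, meeting at $t\,(s,s\tan\theta_{\rm w})$, with constant flow parallel to the wedge behind the reflected shock. In the frame of the reflection point, the reflected shock is a steady attached shock. Hence it too is weak or strong.

### 2.2. Main theorems

**Theorem 2.4.** *Consider (F) or (I). Let $U_\infty$ be supersonic, let $0<\theta_{\rm w}\le\theta_{\rm d}$, and let $\bar U$ be either $\bar U_{\rm wk}$ or $\bar U_{\rm st}$. Then there are $0<r<R$ and infinitely many solutions $U$ of Problem 2.2 such that, for all $t>0$:*

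1. *$U(t,\mathbf x)=\bar U(\mathbf x)$ for $|\mathbf x|<rt$.*
2. *$U=U_\infty$ everywhere upstream of the shocks of $\bar U$.*
3. *For $|\mathbf x|>Rt$, $U$ consists of $U_\infty$ and the two normal shocks at distance $\sigma_Nt$ from the faces of $W$.*

In particular, $U(t,\cdot)$ equals $\bar U$ on any given bounded set after a finite time.

**Theorem 2.5.** *Consider (F) or (I), and let $0<\theta_{\rm w}<\theta_{\rm d}$. Then there are $0<r<R$ and infinitely many entropy solutions with initial data $\bar U_{\rm wk}$ that equal $\bar U_{\rm st}$ for $|\mathbf x|<rt$ and $\bar U_{\rm wk}$ for $|\mathbf x|>Rt$.*

**Theorem 2.6.** *Consider (F), and let $0<\theta_{\rm w}<\theta\le\theta_{\rm d}$. Take either steady shock solution for the wedge of half-angle $\theta$. Extend it to the sectors between the two wedges by gas at rest at the downstream pressure. For a suitable positive density of this gas, the conclusions of Theorem 2.4 hold for the resulting steady flow $\bar U$.*

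Thus every shock angle between the weak and strong ones occurs in a long-time limit. Stagnant sectors of this kind appear in Elling's study of the carbuncle phenomenon [10].

**Theorem 2.7.** *Consider (F). For every local regular reflection, weak or strong, there are $r,R>0$ and infinitely many solutions of Problem 2.3 with the following properties. They coincide with that reflection within distance $rt$ of the reflection point, and with the undisturbed incident shock for $|\mathbf x|>Rt$.*

In all four theorems, $\rho$ and $p$ are piecewise constant functions of $\mathbf x/t$, and $\mathbf u(2t,2\mathbf x)=\mathbf u(t,\mathbf x)$.

## 3. Relaxed Solutions

### 3.1. Relaxed solutions and their surplus

Let $\Lambda$ be an open sector in the plane of $\boldsymbol\xi=\mathbf x/t$, divided into finitely many convex polygonal cells, which may be unbounded. On each cell, prescribe constants $\rho>0$, $\mathbf u\in\mathbb R^2$, $\kappa>0$, and a symmetric matrix $\mathbb P$. Set $p=\kappa\rho^\gamma$ and $\alpha=\frac{2-\gamma}{\gamma-1}$.

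For an edge with unit normal $\boldsymbol\nu$ and a reference velocity $\mathbf w$, define
$$
\begin{aligned}
j&=\rho(\mathbf u-\boldsymbol\xi)\cdot\boldsymbol\nu,\\
E_{\mathbf w}&=\tfrac12\rho|\mathbf u-\mathbf w|^2+\tfrac12\operatorname{tr}\mathbb P+\alpha p,\\
e_{\mathbf w}&=E_{\mathbf w}(\mathbf u-\boldsymbol\xi)\cdot\boldsymbol\nu+(\mathbf u-\mathbf w)\cdot\mathbb P\boldsymbol\nu .
\end{aligned}\tag{3.1}
$$
These quantities are constant along each side of the edge. If $\mathbb P=p\mathbb I$, they are the usual mass flux, energy, and energy flux. Brackets denote jumps in the direction of $\boldsymbol\nu$.

**Definition 3.1.** Such a quadruple is a *relaxed solution* if there is a bounded set $\Omega$, the interior of a union of closed cells, such that:

* (a) $\mathbb P>p\mathbb I$ in $\Omega$, and $\mathbb P=p\mathbb I$ outside $\Omega$.
* (b) $[j]=0$ and $[j\mathbf u+\mathbb P\boldsymbol\nu]=0$ on every edge in $\Lambda$. On $\partial\Lambda$, $j=0$ and $\mathbb P\boldsymbol\nu$ is parallel to $\boldsymbol\nu$.
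* (c) $j[\kappa]\ge0$ on every edge in $\Lambda$. In case (I), $\kappa$ is constant.
* (d) On edges with both sides outside $\Omega$, $[e_{\mathbf w}]=0$ in case (F), and $[e_{\mathbf w}]\le0$ in case (I).

Since $e_{\mathbf w}=e_{\mathbf 0}-\mathbf w\cdot(j\mathbf u+\mathbb P\boldsymbol\nu)+\frac12|\mathbf w|^2j$, condition (b) makes $[e_{\mathbf w}]$ independent of $\mathbf w$.

For a connected component $\Omega'$ of $\Omega$, define the *surplus*
$$\mathcal S:=-\sum_I\int_I[e_{\mathbf w}],\tag{3.2}$$
where the sum is over the edges in $\Lambda$ with at least one side in $\Omega'$. On each bounded cell $T$, the divergence theorem gives $\int_{\partial T}e_{\mathbf w}+2\int_TE_{\mathbf w}=0$. Hence
$$\mathcal S=-\int_{\partial\Omega'}e_{\mathbf w}-2\int_{\Omega'}E_{\mathbf w}.\tag{3.3}$$
Here $\boldsymbol\nu$ points outward, and $e_{\mathbf w}$ is the exterior trace, except on $\partial\Lambda$, where it is the interior trace.

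Definition 3.1 and $\mathcal S$ are invariant under Euclidean motions applied simultaneously to $\boldsymbol\xi$ and $\mathbf u$. Translations correspond to Galilean transformations.

### 3.2. From relaxed solutions to entropy solutions

**Lemma 3.2** ([7, Lemma 3.7]). *Let $\mathbf z\in\mathbb R^2$, $C>0$, and a symmetric trace-free matrix $\mathbb A$ satisfy $\mathbf z\otimes\mathbf z-\mathbb A<\frac C2\mathbb I$. For every nonempty open set $G\subset\mathbb R\times\mathbb R^2$, there are infinitely many bounded pairs $(\mathbf v,\mathbb M)$, vanishing outside $G$ and with $\mathbb M$ symmetric and trace-free, such that*
$$\operatorname{div}\mathbf v=0,\qquad\partial_t\mathbf v+\operatorname{div}\mathbb M=0\qquad\text{in distributions on }\mathbb R^3,$$
$$(\mathbf z+\mathbf v)\otimes(\mathbf z+\mathbf v)-(\mathbb A+\mathbb M)=\tfrac C2\mathbb I\qquad\text{a.e. in }G.$$

The next lemma shows that the mean energy flux can be prescribed freely.

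**Lemma 3.3.** *Let $\rho,p>0$, $\bar{\mathbf u},\mathbf q\in\mathbb R^2$, and $\mathbb P>p\mathbb I$ be constant, and set $\bar E=\frac12\rho|\bar{\mathbf u}|^2+\frac12\operatorname{tr}\mathbb P+\alpha p$. For every nonempty open $G$, there are infinitely many bounded $\mathbf u$ on $G$ such that, with $E=\frac12\rho|\mathbf u|^2+\frac p{\gamma-1}$,*
$$
\begin{aligned}
&\operatorname{div}\big(1_G(\mathbf u-\bar{\mathbf u})\big)=0,\\
&\partial_t\big(1_G\,\rho(\mathbf u-\bar{\mathbf u})\big)+\operatorname{div}\big(1_G(\rho\mathbf u\otimes\mathbf u+p\mathbb I-\rho\bar{\mathbf u}\otimes\bar{\mathbf u}-\mathbb P)\big)=0,\\
&\partial_t\big(1_G(E-\bar E)\big)+\operatorname{div}\big(1_G((E+p)\mathbf u-\bar E\bar{\mathbf u}-\mathbb P\bar{\mathbf u}-\mathbf q)\big)=0
\end{aligned}\tag{3.4}
$$
*in distributions on $\mathbb R^3$.*

*Proof.* Set $\mathbb B=(\mathbb P-p\mathbb I)/\rho>0$, and apply Lemma 3.2 with
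$$\mathbf z=-(\rho\mathbb B)^{-1}\mathbf q,\qquad C=|\mathbf z|^2+\operatorname{tr}\mathbb B,\qquad\mathbb A=\mathbf z\otimes\mathbf z+\mathbb B-\tfrac C2\mathbb I.$$
We apply it on the image of $G$ under the change of variables $\mathbf x\mapsto\mathbf x-(\bar{\mathbf u}-\mathbf z)t$, and then return to the original variables.

The pointwise identity in Lemma 3.2 says that
$$\mathbb N:=\mathbf v\otimes\mathbf v-1_G\mathbb B=\mathbb M-\mathbf z\otimes\mathbf v-\mathbf v\otimes\mathbf z.$$
Therefore
$$\operatorname{div}\mathbf v=0,\qquad(\partial_t+\bar{\mathbf u}\cdot\nabla)\mathbf v+\operatorname{div}\mathbb N=0,\qquad\operatorname{tr}\mathbb N=-2\mathbf z\cdot\mathbf v.\tag{3.5}$$
The first two equations of (3.4) follow for $\mathbf u=\bar{\mathbf u}+\mathbf v$.

Let $\mathbf c=\bar{\mathbf u}-\mathbf z$. On $G$, we have $E-\bar E=\rho\,\mathbf c\cdot\mathbf v$ and
$$(E+p)\mathbf u=\big\{(\bar E+p)\bar{\mathbf u}+\rho\mathbb B\mathbf c\big\}+(\bar E+p)\mathbf v+\rho(\mathbf c\cdot\mathbf v)\bar{\mathbf u}+\rho\mathbb N\mathbf c.$$
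The term in braces equals $\bar E\bar{\mathbf u}+\mathbb P\bar{\mathbf u}+\mathbf q$. Thus the third equation of (3.4) is a constant linear combination of the first two equations of (3.5). ∎

**Proposition 3.4.** *Let a relaxed solution be given in $\Lambda=\mathcal D$. Suppose that each component of $\Omega$ has $\mathcal S=0$ in case (F), or $\mathcal S\ge0$ in case (I). Then there are infinitely many entropy solutions with density $\rho(\mathbf x/t)$ and pressure $p(\mathbf x/t)$, whose velocity is $\mathbf u(\mathbf x/t)$ for $\mathbf x/t\notin\Omega$. Their initial data are $\lim_{t\to0+}(\rho,\mathbf u,p)(\mathbf x/t)$, and they are invariant under $(t,\mathbf x)\mapsto(2t,2\mathbf x)$.*

*Proof.* Take $\mathbf w=\mathbf 0$. Then $e_{\mathbf 0}=0$ on $\partial\Lambda$, since $\boldsymbol\xi\cdot\boldsymbol\nu=0$ there. We proceed in two steps.

**1.** *There is a piecewise constant field $\mathbf q$, vanishing outside $\Omega$, such that $\mathbf q\cdot\boldsymbol\nu=0$ on $\partial\Lambda$ and, on every edge in $\Lambda$,*
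$$[e_{\mathbf 0}+\mathbf q\cdot\boldsymbol\nu]=0\ \text{ in case (F)},\qquad[e_{\mathbf 0}+\mathbf q\cdot\boldsymbol\nu]\le0\ \text{ in case (I)}.\tag{3.6}$$

Triangulate a component of $\Omega$, edge to edge, so that the state is constant on each triangle and along each side of each edge. Fix one edge $I_*$ of this triangulation in $\Lambda$.

Assign a number $\phi_{T,I}$ to each side $I$ of each triangle $T$, subject to the following conditions. On $\partial\Lambda$, require $\phi_{T,I}=0$. For $I$ in $\Lambda$, require
$$\sum_{T\text{ adjacent to }I}\phi_{T,I}=\int_I[e_{\mathbf 0}],$$
with $\mathcal S$ added to the right-hand side when $I=I_*$. By (3.2), the sum of all the $\phi_{T,I}$ is zero.

These conditions are preserved when we add opposite numbers to the two values on a common edge. The adjacency graph of the triangles is connected. Working inward from the leaves of a spanning tree, we can therefore arrange that $\sum_I\phi_{T,I}=0$ for every $T$.

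The map $\mathbf q\mapsto(|I|\,\mathbf q\cdot\boldsymbol\nu_I)_{I\subset\partial T}$, with outward normals, is a bijection from $\mathbb R^2$ onto the triples with zero sum. Define $\mathbf q$ on $T$ as the preimage of $(\phi_{T,I})$. Then $\int_I[e_{\mathbf 0}+\mathbf q\cdot\boldsymbol\nu]$ equals $0$ for $I\ne I_*$ and $-\mathcal S$ for $I=I_*$. Together with (d), this proves (3.6).

**2.** For piecewise constant $A$ and $\mathbf F$, the distribution $\partial_tA(\mathbf x/t)+\operatorname{div}\mathbf F(\mathbf x/t)$ is carried by the cones over the edges. Its density there is a positive multiple of $[(\mathbf F-A\boldsymbol\xi)\cdot\boldsymbol\nu]$.

By (b), (c), and (3.6), the relaxed solution therefore satisfies all the integral relations of Definition 2.1, with momentum flux $\rho\mathbf u\otimes\mathbf u+\mathbb P$, energy $E_{\mathbf 0}$, and energy flux $E_{\mathbf 0}\mathbf u+\mathbb P\mathbf u+\mathbf q$. The wall terms vanish. The initial terms follow by dominated convergence, since $\Omega$ is bounded.

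For each open triangle $T$, apply Lemma 3.3 on $G=\{1<t<2,\ \mathbf x/t\in T\}$. Extend the result to $\{2^k<t<2^{k+1}\}$, $k\in\mathbb Z$, by scaling. Equations (3.4) hold for arbitrary test functions on $\mathbb R^3$, and $\rho$ and $\kappa$ are constant on $T$. Hence replacing the relaxed densities and fluxes by the actual ones changes none of the integrals in Definition 2.1. The resulting solutions are bounded, because there are finitely many triangles. ∎

### 3.3. Beams

For a segment $I$ and a point $\mathbf w$ off its line, let $T(I,\mathbf w)$ be the triangle with base $I$ and apex $\mathbf w$. A *beam from $I$ to $\mathbf w$* is a gas of constant density and velocity $\mathbf w$ on $T(I,\mathbf w)$. Its pseudo-velocity $\mathbf w-\boldsymbol\xi$ points toward the apex. Hence no mass crosses the other two sides.

Consider finitely many beams with densities $r_i$ and velocities $\mathbf w_i$, and a piecewise constant function $\Pi$. We superpose them by setting
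$$\big(\rho,\ \rho\mathbf u,\ \rho\mathbf u\otimes\mathbf u+\mathbb P\big)=\sum_ir_i\,(1,\mathbf w_i,\mathbf w_i\otimes\mathbf w_i)+(0,\mathbf 0,\Pi\,\mathbb I).\tag{3.7}$$
With $j_i=r_i(\mathbf w_i-\boldsymbol\xi)\cdot\boldsymbol\nu$, this gives
$$j=\sum_ij_i,\qquad j\mathbf u+\mathbb P\boldsymbol\nu=\sum_ij_i\mathbf w_i+\Pi\boldsymbol\nu,\tag{3.8}$$
$$\mathbb P=\Pi\,\mathbb I+\sum_ir_i(\mathbf w_i-\mathbf u)\otimes(\mathbf w_i-\mathbf u),\qquad E_{\mathbf w}=\tfrac12\sum_ir_i|\mathbf w_i-\mathbf w|^2+\Pi+\alpha p.\tag{3.9}$$
By (3.8), the jump conditions in (b) need to be checked only on the bases of the beams and where $\Pi$ jumps.

We allow individual beams to have negative density. If the total density of each velocity is nonnegative, then $\mathbb P\ge\Pi\,\mathbb I$.

**Lemma 3.5** (Filling a vacuum). *Suppose that (b) holds, with $\rho=0$ and $\mathbb P=\Pi\,\mathbb I>0$ constant on $T=T(I,\mathbf w)$. Let $T'$ be a triangle with base $I$ on the other side, in which $\rho>0$, $\mathbb P>p\mathbb I$, and $\kappa$ is constant.*

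*For small $\tau>0$, we can give $T$ the density $\tau$ and the velocity $\mathbf w$ by changing the state in $T'$ by $O(\tau)$. Condition (b) and the inequalities in $T'$ are preserved. Mass enters $T$ through $I$, and the mass and momentum fluxes through the other sides of $T$ and $T'$ are unchanged.*

*Proof.* Choose affinely independent points $\mathbf w_1,\mathbf w_2,\mathbf w_3$ inside $T'$, and write $\mathbf w=\sum\lambda_i\mathbf w_i$ with $\sum\lambda_i=1$. Let $d$ be the signed distance from the line of $I$, positive on $T$.

In the sense of (3.7), add the beam from $I$ to $\mathbf w$ with density $\tau$, and the beams from $I$ to $\mathbf w_i$ with densities $\tau\lambda_id(\mathbf w)/d(\mathbf w_i)$. On both sides of $I$, the added mass flux is $\tau d(\mathbf w)$ and the added momentum flux is $\tau d(\mathbf w)\mathbf w$. The strict inequalities persist for small $\tau$. ∎

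## 4. Solutions with a Prescribed Long-Time Limit – Proof of Theorems 2.4–2.6

### 4.1. Straight shocks in the self-similar plane

We normalize $\rho_\infty=1$ and consider the upper half of the flow. Following [2, 12], we rotate and translate the self-similar plane, with coordinates $\boldsymbol\xi=(\xi,\eta)$, so that the wedge face lies on $\{\eta=0\}$. The vertex and the velocity of the incoming stream become
$$V=(-b,0),\qquad O_\infty=(0,-v),\qquad\text{where } b=u_\infty\cos\theta_{\rm w},\ \ v=u_\infty\sin\theta_{\rm w}.$$
The sector $\Lambda$ is bounded by $\{\eta=0,\ \xi\ge-b\}$ and by the ray from $V$ directed away from $O_\infty$.

Suppose that the incoming stream lies above a line $\eta=\sigma+a\xi$, and that beams with velocities $(w_i,0)$ lie below it. Their downward mass fluxes per unit $\xi$ are $\mu_i=r_i(\sigma+aw_i)$. By (3.8), the jump conditions are
$$\sum_i\mu_i=\sigma+v,\qquad\sum_i\mu_iw_i=-av(\sigma+v),\qquad\Pi=p_\infty+v(\sigma+v).\tag{4.1}$$
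In particular, a shock with downstream state $(\rho,(w,0),p)$ satisfies
$$w=-av,\qquad\rho=\frac{\sigma+v}{\sigma-a^2v},\qquad p=p_\infty+v(\sigma+v).\tag{4.2}$$

It follows that $(p-p_\infty)(1-\rho^{-1})=v^2(1+a^2)$. Hence there is exactly one admissible shock of this kind for each $a\ge0$, and its $p$ and $\sigma$ increase strictly with $a$. The normal shock has $a=0$. The steady shocks have $\sigma=ab$ and $0<a_{\rm wk}\le a_{\rm st}$.

### 4.2. Joining two shocks

**Proposition 4.1.** *Let $0\le a_1<a_0$, and suppose that the shock of slope $a_0$ passes through $V$. Then there is a relaxed solution in $\Lambda$, with $\Omega$ connected, such that $\mathcal S=0$ in case (F) and $\mathcal S>0$ in case (I). It coincides with:*

* *the shock solution of slope $a_0$ near $V$;*
* *the shock solution of slope $a_1$ for large $\xi$;*
* *the incoming stream above the shock line of slope $a_0$.*

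*Proof.* For $i=0,1$, let $(\sigma_i,w_i,\rho_i,p_i,\kappa_i)$ belong to the shock of slope $a_i$, and set
$$h_i=\sigma_i-a_i^2v=\frac{\sigma_i+v}{\rho_i}>0.$$
Then $\sigma_0>\sigma_1$ and $p_0>p_1$. Also $-b<w_0<w_1\le0$, because $h_0=a_0(b+w_0)$.

Let $\ell$ be large and $L\ge2\ell$. Set
$$\varepsilon=\ell^{-1/2},\qquad\delta=L^{-2},\qquad w_2=\ell/2,\qquad\mathbf w_i=(w_i,0)\quad(i=0,1,2).$$
All constants $C$ and all $O(\cdot)$ terms below are independent of $\ell$, $L$, and the parameter $\kappa_*$ of Step 4. The proof has six steps.

**1.** *The geometry.* Define
$$a_{\rm out}=a_1-\frac\delta L,\qquad a_{\rm in}=a_{\rm out}-\frac{\sigma_0-\sigma_1-\delta}{\ell},$$
and the points
$$P_0=(0,\sigma_0),\quad P_1=(\ell,\sigma_0+a_{\rm in}\ell),\quad P_2=(L,\sigma_1+a_1L),\quad Q_1=(\ell,0),\quad Q_2=(L,0).$$
The segment $I_1=P_0P_1$ lies on $\eta=\sigma_0+a_{\rm in}\xi$. The segment $I_2=P_1P_2$ lies on $\eta=\sigma_1+\delta+a_{\rm out}\xi$. The segments $I_3=P_2Q_2$ and $I_4=P_1Q_1$ are vertical.

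Let $\Omega$ be the open pentagon $\mathbf w_0P_0P_1P_2Q_2$. The segment $I_4$ divides it into $\Omega_{\rm in}$, on the left, and $\Omega_{\rm out}$. Set
$$\Pi=p_0\ \text{ in }\Omega_{\rm in},\qquad\Pi=p_1+v\delta\ \text{ in }\Omega_{\rm out}.$$
Outside $\Omega$, place the state $(\rho_0,\mathbf w_0,p_0)$ in the triangle $VP_0\mathbf w_0$. Place the state $(\rho_1,\mathbf w_1,p_1)$ in $\{\xi>L,\ 0<\eta<\sigma_1+a_1\xi\}$. The rest of $\Lambda$ carries the incoming stream.

We measure fluxes per unit $\xi$ on $I_1,I_2$ and per unit $\eta$ on $I_3,I_4$. A beam from $I_k$ to $(w,0)$ with mass flux $\mu$ then has density $\mu/d_k(w)$, where
$$d_1=\sigma_0+a_{\rm in}w,\qquad d_2=\sigma_1+\delta+a_{\rm out}w,\qquad d_3=L-w,\qquad d_4=\ell-w.$$
We have $a_{\rm in}<a_{\rm out}<a_1<a_0$, and both lines lie above $\eta=\sigma_1$ for $0\le\xi\le\ell$. Hence
$$d_1(w_0)\ge h_0,\quad d_1(w_1)\ge\sigma_0-a_1^2v,\quad d_2(w_1)\ge h_1+\delta,\quad d_1(w_2),\,d_2(w_2)\ge\sigma_1.\tag{4.3}$$

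Write $T_{ki}=T(I_k,\mathbf w_i)$. By (4.3), the following hold:

* $\Omega_{\rm in}$ is convex and is tiled by $T_{10}$ and $T_{40}$. It contains all $T_{1i}$ and $T_{4i}$.
* The quadrilateral $\mathbf w_1P_1P_2Q_2\subset\overline\Omega$ is convex and is tiled by $T_{21}$ and $T_{31}$. It contains $T_{22}$, $T_{32}$, and $T_{41}$.
* $T_{11}$ does not overlap this quadrilateral.

The segment $\mathbf w_1P_2$ lies at most $h_1$ below the line $\eta=\sigma_1+a_1\xi$. For $\xi\ge0$, $\Omega$ extends at most $\sigma_0-\sigma_1$ above this line. Therefore
$$|\Omega_{\rm in}\setminus T_{31}|\le C\ell,\qquad|\Omega_{\rm in}|\le C\ell^2,\qquad|\Omega_{\rm out}|\le CL^2.\tag{4.4}$$

**2.** *The beams.* Define $m_k$, $F_k$, and $\mu_{k0}$ as follows.

| $k$ | $m_k$ | $F_k$ | $\mu_{k0}$ |
|---|---|---|---|
| 1 | $\sigma_0+v$ | $v(a_1-a_{\rm in})m_1$ | $\varepsilon$ |
| 2 | $\sigma_1+\delta+v$ | $v(a_1-a_{\rm out})m_2$ | $0$ |
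| 3 | $\rho_1(L-w_1)$ | $v\delta$ | $0$ |
| 4 | $0$ | $p_0-p_1-v\delta$ | $\varepsilon$ |

Set
$$\mu_{k2}=\frac{F_k+(w_1-w_0)\mu_{k0}}{w_2-w_1}>0,\qquad\mu_{k1}=m_k-\mu_{k0}-\mu_{k2},$$
so that
$$\sum_i\mu_{ki}=m_k,\qquad\sum_i\mu_{ki}(w_i-w_1)=F_k.\tag{4.5}$$
In $\Omega$, superpose the beams from $I_k$ to $\mathbf w_i$ with densities $r_{ki}=\mu_{ki}/d_k(w_i)$. The beams with $(k,i)=(2,0)$ and $(3,0)$ are omitted.

We now check condition (b).

* On $I_1$ and $I_2$, (4.5) and the choice of $\Pi$ give (4.1).
* On $I_3$, the mass flux $m_3$ arrives from the right with velocity $\mathbf w_1$, and $F_3$ is the pressure difference.
* On $I_4$, the beams from $I_2$ and $I_3$ pass through unchanged. The new beams carry no net mass, and $F_4$ is the pressure difference.
* On $\mathbf w_0P_0$, we have $j=0$ and $\Pi=p_0$ on both sides.
* On the wall, all beam velocities are tangential.

The remaining edges are admissible shocks, so (b) and (d) hold.

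**3.** *The density.* Since $F_1\le C/\ell$, $F_2\le C\delta/L$, and $F_4\le C$, we obtain from (4.3) that
$$r_{10}\le C\varepsilon,\qquad r_{12}+\sum_i|r_{4i}|\le\frac C\ell,\qquad r_{22}+r_{32}\le\frac{C\delta}{\ell L}.\tag{4.6}$$
The function $\sigma\mapsto(\sigma+v)/(\sigma-a_1^2v)$ decreases for $\sigma\ge\sigma_1$ and equals $\rho_1$ at $\sigma_1$. Hence, for large $\ell$,
$$0<r_{11}\le\rho_1,\qquad\rho_1-C\delta\le r_{21},\,r_{31}\le\rho_1.\tag{4.7}$$

The only negative density is $r_{41}$, and $T_{41}\subset T_{21}\cup T_{31}$. Thus the total density of each velocity is nonnegative for large $\ell$, and $\mathbb P\ge\Pi\,\mathbb I$.

The beams to $\mathbf w_0$ cover $\Omega_{\rm in}$, and those to $\mathbf w_1$ cover $\Omega_{\rm out}$. Therefore
$$0<\rho\le\rho_1+C\varepsilon\ \text{ in }\Omega_{\rm in},\qquad0<\rho\le\rho_1+C\delta/\ell\ \text{ in }\Omega_{\rm out}.$$
Since $\kappa_1\rho_1^\gamma=p_1$, it follows for large $\ell$ that
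$$\kappa_1\rho^\gamma<\Pi\qquad\text{in }\Omega.\tag{4.8}$$

**4.** *The entropy.* Let $\mathcal R=T_{21}\cap\{\xi>\ell\}$. For $\kappa_*\in[\kappa_\infty,\kappa_1]$, set
$$\kappa=\kappa_*\ \text{ in }\mathcal R,\qquad\kappa=\kappa_1\ \text{ in }\Omega\setminus\mathcal R.$$
In case (I), all these values coincide. Condition (a) follows from (4.8).

Gas enters $\Omega$ with $\kappa=\kappa_\infty$ through $I_1$ and $I_2$, and with $\kappa=\kappa_1$ through $I_3$. None crosses $\mathbf w_0P_0$. Inside $\Omega$, $\kappa$ jumps only on two sides of $\mathcal R$. On the side in $I_4$, the flow is directed to the left. On the side in $\mathbf w_1P_2$, only beams to $\mathbf w_2$ can cross, and $\mathbf w_2$ lies below that line. In both cases the gas leaves $\mathcal R$.

Hence (c) holds, and we have a relaxed solution.

**5.** *The surplus.* We use (3.3) with $\mathbf w=\mathbf w_1$. Write $E=E_{\mathbf w_1}$ and $E_1=p_1/(\gamma-1)$.

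Through a line $\eta=\sigma+a\xi$, the incoming stream supplies the energy flux
$$q(\sigma,a)=\Big(\frac{w_1^2+v^2}2+\frac{p_\infty}{\gamma-1}\Big)(\sigma+v)+p_\infty(v-aw_1)$$
per unit $\xi$. The dissipation of the shock of slope $a_1$ is
$$D=q(\sigma_1,a_1)-E_1h_1.$$
It is zero in case (F) and positive in case (I).

The contributions to $-\int_{\partial\Omega}e_{\mathbf w_1}$ are:

* $0$ from the wall;
* $O(\ell)$ from $\mathbf w_0P_0$ and $I_1$;
* $(D+E_1h_1)L+O(\ell)$ from $I_2$;
* $2E_1|T_{31}|$ from $I_3$.

Since $2|T_{21}|=(L-\ell)d_2(w_1)$, (4.4) gives
$$2|\mathcal R|=h_1L+O(\ell),\qquad|\Omega|=|\mathcal R|+|T_{31}|+O(\ell).$$
Consequently,
$$\mathcal S=DL-2\int_\Omega(E-E_1)+O(\ell).$$

By (3.9), $E=K+\Pi+\alpha\kappa\rho^\gamma$. Here $K\ge0$ is the kinetic energy, relative to $\mathbf w_1$, of the beams to $\mathbf w_0$ and $\mathbf w_2$. In $\Omega_{\rm out}$, (4.6) and (4.7) give $K\le C\delta$ and $\rho=\rho_1+O(\delta)$. Since $E_1=(1+\alpha)p_1$, we have there
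$$E-E_1=-\alpha(\kappa_1-\kappa)\rho_1^\gamma+O(\delta).$$
Using $\delta|\Omega_{\rm out}|\le C$, we arrive at
$$\mathcal S=\big(D+\alpha(\kappa_1-\kappa_*)\rho_1^\gamma h_1\big)L-2\int_{\Omega_{\rm in}}(E-E_1)+O(\ell).\tag{4.9}$$

**6.** *Choice of the parameters.* For fixed $\ell$, the integral in (4.9) is bounded independently of $L$. At $\kappa_*=\kappa_\infty$, the coefficient of $L$ is positive. Indeed, $D>0$ in case (I), while $\alpha>0$ and $\kappa_1>\kappa_\infty$ in case (F). Thus
$$\mathcal S|_{\kappa_*=\kappa_\infty}>0\qquad\text{for }L\text{ large, depending on }\ell.\tag{4.10}$$
This completes case (I).

In case (F), we show that $\mathcal S<0$ at $\kappa_*=\kappa_1$. On $T_{31}\cap\Omega_{\rm in}$, we have $\Pi\ge p_1$ and $\rho\ge\rho_1-C/\ell$, so that $E-K\ge E_1-C/\ell$. In the rest of $\Omega_{\rm in}$, $E-K\ge0$. By (4.4),
$$2\int_{\Omega_{\rm in}}(E-E_1)\ge2\int_{\Omega_{\rm in}}K-C\ell.$$
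The beam from $I_1$ to $\mathbf w_2$ has total mass $\frac12\mu_{12}\ell$. Hence
$$2\int_{\Omega_{\rm in}}K\ge\tfrac12\mu_{12}\,\ell\,(w_2-w_1)^2\ge\tfrac14(w_1-w_0)\,\ell^{3/2}.$$
Since $D=0$, (4.9) yields
$$\mathcal S|_{\kappa_*=\kappa_1}\le C\ell-\tfrac14(w_1-w_0)\,\ell^{3/2}\qquad\text{for all }L\ge2\ell.\tag{4.11}$$

Fix $\ell$ so large that Steps 1–4 apply and the right-hand side of (4.11) is negative. Then fix $L$ as in (4.10). By (3.3), $\mathcal S$ is affine in $\kappa_*$. It therefore vanishes at some $\kappa_*\in(\kappa_\infty,\kappa_1)$. ∎

### 4.3. Proof of Theorems 2.4 and 2.5

For Theorem 2.4, apply Proposition 4.1 with $a_1=0$ and $a_0\in\{a_{\rm wk},a_{\rm st}\}$. For Theorem 2.5, apply it with $a_1=a_{\rm wk}$ and $a_0=a_{\rm st}$.

Return to the original coordinates and reflect across $\{x_2=0\}$. The state on both sides of the negative $x_1$-axis is $U_\infty$, so we obtain a relaxed solution in $\mathbb R^2\setminus W$. Its limit along almost every ray is $U_\infty$ when $a_1=0$, and $\bar U_{\rm wk}$ when $a_1=a_{\rm wk}$. Proposition 3.4 gives the required solutions. ∎

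### 4.4. Proof of Theorem 2.6

The given shock is $\eta=a_0(\xi+b)$, with $a_0>0$. Its downstream velocity and pressure have the form
$$\mathbf u_0=O_\infty+v_0(-a_0,1),\qquad p_0=p_\infty+v_0(a_0b+v).$$
Since $\theta>\theta_{\rm w}$, the point $\mathbf u_0$ lies above the wall, so that $v_0>v$. Take $a_1=0$. Then $p_0>p_1$, because
$$(p_0-p_\infty)(1-\rho_0^{-1})=v_0^2(1+a_0^2)>v^2.$$

Define $\sigma_0>a_0b$ by $p_0=p_\infty+v(\sigma_0+v)$, and set $w_0=-a_0v_0<0$. Repeat the construction in the pentagon $\mathbf w_0P_0P_1P_2Q_2$ with these values, with one change. The point $P_0$ is now the intersection of the given shock with the line $\eta=\sigma_0+a_{\rm in}\xi$.

Since $a_{\rm in}<0$, the abscissa of $P_0$ lies in $(0,(\sigma_0-a_0b)/a_0)$. The first inequality in (4.3) is replaced by $d_1(w_0)\ge\sigma_0$. Thus Steps 1–4 apply inside the pentagon.

It remains to fill the triangle $VP_0\mathbf w_0$. The point $\mathbf u_0$ lies directly above $\mathbf w_0$ and below the shock, so it divides this triangle into three.

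* In $VP_0\mathbf u_0$, place the downstream state $(\rho_0,\mathbf u_0,p_0)$. In the other two triangles, first place vacuum with $\mathbb P=p_0\mathbb I$. Condition (b) holds.
* Fill $T(\mathbf w_0P_0,\mathbf u_0)$ by Lemma 3.5. Give it $\kappa=\kappa_1$, and add it to $\Omega$.
* Then fill $T(\mathbf w_0\mathbf u_0,V)$ by Lemma 3.5, with a much smaller density $\tau$. Give it $\kappa=p_0\tau^{-\gamma}>\kappa_1$, and leave it outside $\Omega$.

The last triangle carries gas of pressure $p_0$ at rest relative to the wedge. Conditions (a)–(d) hold, since mass only enters this triangle and its side $V\mathbf u_0$ is a contact discontinuity.

The filling densities are chosen after $\ell$ and $L$. If they are small enough, these modifications change $\mathcal S$ by $O(1)$. The horizontal length of $I_1$ is at least $\ell/2$, so (4.11) holds with $\frac18$ in place of $\frac14$, while (4.9) is unchanged. As in Step 6, we choose $\ell$, $L$, and finally $\kappa_*$ so that $\mathcal S=0$. The conclusion follows as in §4.3. ∎

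## 5. Regular Shock Reflection – Proof of Theorem 2.7

The proof has three steps.

**1.** *Coordinates.* We regard the state behind the incident shock as the incoming stream of §4.1, with density $1$, pressure $p_\infty$, and $\kappa=\kappa_\infty$. The gas at rest has $\kappa=\kappa_-<\kappa_\infty$. Set
$$v=u_1\sin\theta_{\rm w},\qquad c=u_1\cos\theta_{\rm w},\qquad b=s\sec\theta_{\rm w}-c>0.$$

After a Euclidean motion, the incoming stream has velocity $O_\infty=(0,-v)$, the wedge vertex is $V=(c,0)$, and the reflection point is $A=(-b,0)$. The domain is
$$\Lambda=\{\eta>0,\ \xi<c+\eta\cot\theta_{\rm w}\}.$$
The incident shock is the ray
$$Y_\lambda=A+\lambda(-\sin\theta_{\rm w},\cos\theta_{\rm w}),\qquad\lambda>0.$$
The reflected shock is $\eta=\sigma_0+a_0\xi$, with $a_0>0$ and $\sigma_0=a_0b>\sigma_N$. Its downstream state $(\rho_0,\mathbf w_0,p_0)$ is given by (4.2), and it has $\kappa_0>\kappa_\infty$.

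Let $P=(0,\sigma_0)$ and $Z=(c+\sigma_0\cot\theta_{\rm w},\sigma_0)\in\partial\Lambda$. The function $v\xi+b\eta+bv$ vanishes at $O_\infty$ and at $A$. It is positive at $P$ and equals $\lambda(s-u_1)>0$ at $Y_\lambda$. Moreover, $O_\infty$ and $Y_\lambda$ lie on opposite sides of the line $AP$, and $Y_\lambda$ has negative abscissa. Hence the segment $O_\infty Y_\lambda$ crosses the open segment $AP$ at a point $B_\lambda$.

For $L>1$, let $\mathcal R$ be the quadrilateral $Y_1Y_LB_LB_1$. Its area is continuous in $L$. It tends to $0$ as $L\to1$ and to $\infty$ as $L\to\infty$.

**2.** *The relaxed solution.* Outside the trapezoid $APZV$, retain the density and velocity of the incident shock solution, with $\mathbb P$ equal to its pressure times $\mathbb I$. Inside the trapezoid, take $\mathbb P=p_0\mathbb I$ and
$$
(\rho,\mathbf u)=\begin{cases}(\rho_0,\mathbf w_0)&\text{in the triangle }AP\mathbf w_0,\\(\rho',\mathbf 0)&\text{in the triangle }PZ\mathbf 0,\end{cases}\qquad\rho'=1+\frac v{\sigma_0}.
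$$
Place vacuum in the remaining triangles $G_1=T(\mathbf 0P,\mathbf w_0)$ and $G_2=T(\mathbf 0Z,V)$. Condition (b) holds on $PZ$ by (4.1). On the other new edges, $j=0$ and $\mathbb P$ is continuous.

Let $\Omega$ be the interior of the union of $\mathcal R$, the triangle $B_1P\mathbf w_0$, and the trapezoid $\mathbf w_0PZV$. This set is connected. On the three parts, respectively, set
$$\kappa=\kappa_-,\qquad\kappa=\kappa_0-\beta,\qquad\kappa=p_0(\rho')^{-\gamma}-\beta,$$
where $\beta>0$ is small.

Since $\sigma_0>\sigma_N$, the pressure $p_0$ is larger and the density $\rho'$ is smaller than behind the normal shock. Hence $p_0(\rho')^{-\gamma}>\kappa_\infty$. For small $\beta$, the last two values of $\kappa$ therefore exceed $\kappa_\infty$.

Finally, fill $G_1$ and $G_2$ by Lemma 3.5, with a density $\tau$ that is small depending on $\beta$. Conditions (a), (b), and (d) hold. No mass crosses $Y_1B_1$, $Y_LB_L$, $B_1\mathbf w_0$, or $P\mathbf w_0$. Across every other edge, $\kappa$ is nondecreasing in the flow direction. Thus (c) holds as well.

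**3.** *The surplus.* Let $\mathcal S_0$ be the value of (3.2) when $\kappa_-$ is replaced by $\kappa_\infty$ in $\mathcal R$. With this replacement, $\mathcal R$ carries the incoming stream, so $\mathcal S_0$ does not depend on $L$. By (3.3),
$$\mathcal S=\mathcal S_0+2\alpha(\kappa_\infty-\kappa_-)|\mathcal R|.\tag{5.1}$$

We compute the limit of $\mathcal S_0$ as $(\beta,\tau)\to0$, with $\mathbf w=\mathbf 0$. Only the edges $\mathbf 0P$, $\mathbf 0Z$, and $PZ$ contribute.

On $\mathbf 0P$ and $\mathbf 0Z$, let $\boldsymbol\nu$ point into $G_1$ and $G_2$, respectively. The limits of $[e_{\mathbf 0}]$ are $2p_0\,\mathbf w_0\cdot\boldsymbol\nu>0$ and $2p_0\,V\cdot\boldsymbol\nu>0$.

On $PZ$, the limit of $-[e_{\mathbf 0}]$ is $\psi(\sigma_0)$, where
$$\psi(\sigma)=\frac{v^2(\sigma+v)}2+\frac{\gamma\,p_\infty v}{\gamma-1}-\frac{v\sigma(\sigma+v)}{\gamma-1}.$$
This function is concave, and $\psi(0)>0$. Energy conservation across the normal shock gives $\psi(\sigma_N)=0$. Hence $\psi(\sigma_0)<0$.

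All three contributions to (3.2) are negative, so we can fix $\beta$ and $\tau$ with $\mathcal S_0<0$. Since $\alpha>0$ and $|\mathcal R|$ takes every positive value, (5.1) gives an $L$ for which $\mathcal S=0$.

The set $\Omega$ is bounded, and $A\notin\overline\Omega$. Proposition 3.4 now yields the solutions of Theorem 2.7. ∎
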